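\documentclass{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\sss}{\mathfrak{s}}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}

\title[Families Seiberg-Witten invariants of connected sums]{The families Seiberg-Witten invariants of an arbitrary connected sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Seiberg-Witten invariants of any smooth family of closed $4$-manifolds containing a fibre bundle of $3$-spheres, in terms of the invariants and index bundles of the pieces obtained by cutting along the spheres. The formula holds with integer coefficients, in every chamber and for all Betti numbers. The Spin$^c$-structure need not extend over the vertical tangent bundle and may be reversed by the monodromy. The monodromy may also permute the summands, which then contribute through a multiplicative norm. As applications we obtain a gluing formula for all finite groups permuting the summands, a vanishing theorem governed by prime powers, and non-zero invariants for families of connected sums over the braid groups.
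\end{abstract}

\maketitle

\section{Introduction}

Counting solutions of the Seiberg-Witten equations on all fibres of a bundle of $4$-manifolds at once gives the families Seiberg-Witten invariants \cite{rub,liliu}. Many of their applications rest on a formula for fibrewise connected sums. Baraglia and Konno \cite{bk1}, extending work of Ruberman, proved such a formula for families with fibre $X_1\#X_2$ over a base $B$. They assume that $b_1(X_2)=0$, that the Dirac operator of $X_2$ has index zero and that $b^+(X_1\#X_2)>\dim(B)+1$. Their formula identifies the first invariant which can be non-zero with the Seiberg-Witten invariant of $X_1$ times the Euler class of $H^+(X_2)$.

Three later results go further, all by way of the Bauer-Furuta invariant \cite{bf,bau}. Tomlin \cite{tom1,tom2} removed the conditions on $b_1$ and on the index. His formula requires Spin$^c$-structures on the vertical tangent bundles of the two summands, and a chamber which comes from one summand. Baraglia \cite[\S4]{bar1} used localisation to prove a mod $2$ product formula for two monopole maps, including $Pin(2)$-equivariant ones. In \cite{bar2} he treated connected sums with $b_1=0$ carrying a finite group action. The group may permute the summands. However, when the chamber comes from the permuted summands, a formula is given only for a group of prime order permuting them freely, and only if they have zero-dimensional moduli spaces.

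In this paper we prove a gluing formula with none of these restrictions. It holds over the integers, in every chamber, and for arbitrary Betti numbers and indices. The Spin$^c$-structure need only be monodromy invariant up to charge conjugation. There may be any number of summands, permuted in any way, and the spheres along which we cut need not separate.

We first describe the invariants, leaving the details to Section \ref{sec:fsw}. Let $E\to B$ be a smooth family of closed, connected, oriented $4$-manifolds $X$ over a compact connected manifold. Let $\sss$ be a Spin$^c$-structure on $X$ whose isomorphism class is monodromy invariant up to a sign $\rho:\pi_1(B)\to\ZZ_2$. We write $H^+\to B$ for the bundle with fibre $H^+(X)$, tensored with the real line bundle $\RR_\rho$. Let $J\to B$ be the bundle of Picard tori and $D$ the index of the Dirac operators, of complex rank $d$. The space of irreducible configurations modulo gauge is homotopy equivalent to a $\mathbb{CP}^\infty$-bundle $\JJ\to J$. A chamber is a homotopy class of nowhere zero sections $\phi$ of $H^+$. All cohomology has integer coefficients, twisted by the appropriate orientation systems.

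Call the family \emph{untwisted} if $\rho=0$ and the spinor bundles have been chosen globally over $J$. This is possible if $\sss$ extends over the vertical tangent bundle and either $b_1(X)=0$ or $E$ has a section. Then $H^*(\JJ)=H^*(J)[x]$, and the usual invariants are classes $SW_m(E,\phi)\in H^{2m-2d+b^+(X)+1}(J)$. We set
\begin{equation}\label{eq:series}
SW^\phi(E)=\sum_{m\ge0}SW_m(E,\phi)\,x^{-m-1},\qquad e(D)^{-1}=\sum_{j\ge0}s_j(D)\,x^{-d-j},
\end{equation}
where the $s_j$ are Segre classes. We regard $SW^\phi(E)$ as a Laurent polynomial modulo polynomials. In general there is no class $x$, and we invert certain Euler classes instead. Classes without a denominator are still called \emph{polynomial}.

The summands of a family with a chamber need not have chambers themselves. As in \cite{bar1}, we therefore pull the family back to the sphere bundle $\pi:\Sp H^+\to B$, where there is a tautological chamber. The resulting invariant is denoted by $SW(E)$. It is a localised class on $\Sp H^+\times_B\JJ$, modulo polynomial classes, and $SW^\phi(E)=\phi^*SW(E)$.

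Now let $Y\subset E$ be a subbundle whose fibre is a non-empty disjoint union of $3$-spheres. Cut along $Y$ and fill in the boundary spheres with discs. The components of the fibres of the result form a family $\tilde E\to\tilde B$ over a finite covering $p:\tilde B\to B$. We mark its data with a tilde, so that $H^+_b=\bigoplus_{v\in p^{-1}(b)}\tilde H^+_v$.

For a bundle $P\to\tilde B$, let $NP\to B$ have fibres $\prod_{v\in p^{-1}(b)}P_v$. A class $\gamma$ on $P$ has a multiplicative norm $N\gamma$ on $NP$, in the sense of Evens \cite{eve}. For a trivial covering this is the cross product. If $P=\Sp\tilde H^+\sqcup\{0\}$, then $NP$ consists of the vectors in $H^+$ all of whose components have length $0$ or $1$. Let $\kappa_*$ be the pushforward from $NP$ to $\Sp H^+$ which discards the zero vector and normalises the others. In all formulas, classes belonging to $\tilde E$ are pulled back by restriction of connections.

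\begin{theorem}[General gluing formula]\label{thm:main}
Let $\Theta$ be any representative of $SW(\tilde E)$. Then $q=e(\tilde D)^{-1}-\pi_*\Theta$ is polynomial and
\[
SW(E)=\kappa_*N(\Theta\sqcup q),
\]
where $\Theta\sqcup q$ is the class equal to $\Theta$ on $\Sp\tilde H^+$ and to $q$ on $\{0\}$.
\end{theorem}

In the untwisted case we may take for $\Theta$ the series with only negative powers of $x$. Then $q$ is the polynomial part of the Segre series $e(\tilde D)^{-1}$. In Section \ref{sec:app} we make the formula explicit in two situations. The first is that of \cite{bk1,tom2}, with no restriction on the chamber.

\begin{theorem}\label{thm:two}
Let $E$ be the fibrewise connected sum of $E_1$ and $E_2$. Represent a chamber by $\phi=(\phi_1,\phi_2)$, with each $\phi_k$ transverse to zero. Let $i_1,i_2$ be the inclusions of $B_1=\phi_2^{-1}(0)$ and $B_2=\phi_1^{-1}(0)$. If $\Theta_k$ represents $SW(E_k)$ and $q_k=e(D_k)^{-1}-\pi_*\Theta_k$, then
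\[
SW^\phi(E)=i_{1*}\big(\phi_1^*\Theta_1\cdot e(D_2)^{-1}\big)+i_{2*}\big(q_1\cdot\phi_2^*\Theta_2\big).
\]
In particular, for compatibly untwisted families,
\begin{align*}
SW_m(E,\phi)={}&i_{1*}\sum_{l\ge-m}SW_{m+l}(E_1|_{B_1},\phi_1)\,s_{-d_2-l}(D_2)\\
&+i_{2*}\sum_{l\ge0}s_{-d_1-l}(D_1)\,SW_{m+l}(E_2|_{B_2},\phi_2).
\end{align*}
\end{theorem}

The closest earlier result in this direction is Baraglia's mod $2$ product formula, and we claim no novelty for the cases it covers. The second situation is that of permuted summands.

\begin{theorem}\label{thm:perm}
Suppose that $\tilde B=\tilde B_0\sqcup\tilde B_1$, where $\tilde B_1\to B$ has degree $n\ge1$. Suppose that the components of $\phi$ vanish on $\tilde B_0$ and are nowhere zero on $\tilde B_1$. Let $H_0^+$ and $D_0$ be the sums of $\tilde H^+$ and $\tilde D$ over the fibres of $\tilde B_0$. Let $\bar R\to B$ be the bundle of real functions with sum zero on the fibres of $\tilde B_1$. Then
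\[
SW^\phi(E)=e(\bar R)\cdot N\big(SW^\phi(\tilde E|_{\tilde B_1})\big)\cdot e(H_0^+)\,e(D_0)^{-1},
\]
where the norm is applied to any representative. If $n>1$, this vanishes unless $n$ is a power of a prime, in which case it is annihilated by that prime.
\end{theorem}

This supplies the missing case of the gluing formula in \cite{bar2} for every finite group and subgroup (Corollary \ref{cor:group}). Every prime power does occur, as the following families show. Let $C_n$ be the space of unordered $n$-tuples of distinct points in $\RR^2\subset S^4$. Attaching a copy of a $4$-manifold $M$ at each of the points gives a family $E_n(M)\to C_n$ with fibre $\#^nM$.

\begin{theorem}\label{thm:braid}
Let $b_1(M)=0$ and $b^+(M)>1$, and let $\sss$ be a Spin$^c$-structure on $M$ whose moduli space has dimension $2m\ge0$. For $n\ge2$,
\[
SW_{n(m+1)-1}(E_n(M))=\pm SW(M,\sss)^n\,e(\bar R)\in H^{n-1}(C_n;\ZZ_{\rm sign}).
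\]
This class is non-zero if and only if $n$ is a power of a prime which does not divide $SW(M,\sss)$.
\end{theorem}

By contrast, for $m=0$ and $n\ge5$ even the Bauer-Furuta invariant of the fibre is zero \cite{bau}.

The paper is organised as follows. Section \ref{sec:fsw} defines the invariants in the generality we need, and Section \ref{sec:setup} constructs the pieces and the norm. Section \ref{sec:first} computes the invariant of a product of monopole maps indexed by a covering. Section \ref{sec:glue} shows that the monopole map of $E$ is such a product. The theorems of \cite{bau,tom1} do not cover our setting, so we give a complete proof. Its plan, to cut off the non-linear terms on long necks and then permute the necks, is Bauer's, and its linear part is the excision argument of \cite[\S7.1]{dk}. We shorten the analysis by eliminating the connection and truncating the quadratic term. Section \ref{sec:app} contains the applications and an extension to spherical space forms.

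\section{The families Seiberg-Witten invariant}\label{sec:fsw}

\subsection{Fibrewise homology}

For a virtual real vector bundle $\xi$ on $Z$, let $H^\xi(Z)$ denote cohomology in degree $\operatorname{rank}\xi$, with coefficients in the orientation system of $\xi$. Such groups are identified using the evident isomorphisms of bundles, and this fixes all signs. We write $\DD V$ and $\Sp V$ for the disc and sphere bundles of $V$, and put $S^V=\DD V/\Sp V$. Products and quotients are fibrewise. On a direct sum we use the maximum of the norms, so that its disc is the product of the discs. Its sphere is identified radially with the round one.

Let $(P,P')\to Z$ be a bundle of finite CW pairs, and let $\xi,\zeta$ be vector bundles on $Z$. Define $\HH^{\xi-\zeta}(P,P')$ to be the group of fibrewise homotopy classes of based maps
\[
S^\zeta\longrightarrow\ZZ[S^\xi\wedge(P/P')],
\]
where $\ZZ[\,\cdot\,]$ is the reduced free abelian topological group. By the Dold-Thom theorem this is ordinary homology parametrised over $Z$. We use the following standard properties, for which see \cite{ms}.
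\begin{itemize}
\item[(H1)] The groups are covariant and homotopy invariant in $(P,P')$, and natural under change of base. There are cross products, and long exact sequences with boundary $\partial:\HH^\xi(P,P')\to\HH^{\xi+1}(P')$. Moreover $\HH^\xi(Z)=H^\xi(Z)$, and the inclusion $S^0\to S^\xi$ represents $e(\xi)$.
\item[(H2)] Let $V$ have even rank. The identity map defines $[\DD V]\in\HH^{-V}(\DD V,\Sp V)$, and the cross product with this class is an isomorphism. The zero section sends $1$ to $e(V)[\DD V]$.
\item[(H3)] If the fibres of $P$ are closed manifolds, with vertical tangent bundle $T_P$, then $\HH^\xi(P)\cong H^{\xi+T_P}(P)$. Under this duality fibrewise maps induce Gysin maps. Pullback by a section is induced by the collapse onto a tubular neighbourhood of that section.
\end{itemize}

\subsection{Twisted bundles}

A \emph{twist} on a compact manifold $J$ consists of a good open cover, a $\ZZ_2$-valued cocycle $\rho_{ij}$ and an $S^1$-valued cocycle $c_{ijk}$, where $\rho$ acts on $S^1$ by conjugation. A \emph{twisted bundle} is given by Hermitian vector bundles or Hilbert bundles on the open sets, together with isometries $g_{ij}$ on the overlaps. These are linear or antilinear according to $\rho_{ij}$, and satisfy $g_{ij}g_{jk}=c_{ijk}g_{ik}$. An \emph{equivariant map} is a collection of $S^1$-equivariant fibrewise maps compatible with the $g_{ij}$. On ordinary real bundles $S^1$ acts trivially.

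We consider only twists admitting a twisted bundle $V_0$ of finite positive rank. This is automatic for the families in Theorem \ref{thm:main}, as we check in Section \ref{sec:setup}. Put $\JJ=\mathbb{P}(V_0^{\oplus\infty})$. This is an ordinary bundle over $J$, and up to canonical fibre homotopy equivalence it does not depend on $V_0$.

A twisted bundle $V$ of finite rank gives an ordinary real vector bundle $(\Sp(V_0^{\oplus\infty})\times V)/S^1$ on $\JJ$, which we again call $V$. Equivariant maps induce maps of these bundles. From now on fibrewise homology is taken over $\JJ$.

\begin{lemma}\label{lem:euler}
Let $P\to J$ be a bundle of closed manifolds and $V$ a twisted bundle of finite rank. Then multiplication by $e(V)$ is injective on $\HH^*(P)$.
\end{lemma}

\begin{proof}
Let $V$ have complex rank $a>0$ and put $\mathcal{P}=P\times_J\JJ$. By (H3) and the Gysin sequence, it suffices to show that $H^*(\mathcal{P};\mathcal{O})\to H^*(\Sp V|_{\mathcal P};\mathcal{O})$ is onto for every local system $\mathcal{O}$. The projections $u:\mathcal{P}\to P$ and $u':\Sp V|_{\mathcal P}\to P$ have fibres homotopy equivalent to $\mathbb{CP}^\infty$ and $\mathbb{CP}^{a-1}$. Hence the composite
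\[
\tau_{\le2a-2}Ru_*\mathcal{O}\longrightarrow Ru_*\mathcal{O}\longrightarrow Ru'_*\mathcal{O}
\]
is an isomorphism on cohomology sheaves. Taking hypercohomology over $P$ gives the surjectivity.
\end{proof}

Let $\hat\HH^*(P)$ be the group of fractions $\alpha/e(V)$, with $\alpha\in\HH^*(P)$ and $V$ a twisted bundle of finite rank. By the lemma it contains $\HH^*(P)$, whose elements we call \emph{polynomial}. For $D=V-W$ we put $e(D)^{-1}=e(W)/e(V)$. The total space of $\Sp V\to\JJ$ is homotopy equivalent to $\mathbb{P}(V)$, so for $\alpha\in H^*(\JJ)$ we may define
\[
\Res\big(\alpha/e(V)\big)=\int_{\mathbb{P}(V)/J}\alpha\in H^*(J).
\]
This is well defined, because $\mathbb{P}(V)\subset\mathbb{P}(V\oplus U)$ is dual to $e(U)$. It vanishes on polynomial classes.

For the trivial twist, $e(V)=x^a+c_1(V)x^{a-1}+\cdots+c_a(V)$. In this case the localisation just inverts $x$, and $\Res$ is the coefficient of $x^{-1}$.

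\subsection{Monopole maps}\label{sec:mono}

Let $V,W$ be twisted bundles of finite rank and $H^+$ a real vector bundle on $J$. A \emph{finite dimensional monopole map} is an equivariant map of pairs
\[
f=(f_W,f_+):(\DD V,\Sp V)\longrightarrow(\DD W,\Sp W)\times(\DD H^+,\Sp H^+).
\]
Put $D=V-W$. If $v\in\Sp V$, then either $f_W(v)\in\Sp W$ or $f_+(v)\in\Sp H^+$. Therefore $v\mapsto(f_W(v),(v,f_+(v)))$ defines a class
\[
\Omega_f\in\HH^{-D}(\DD V\times\DD H^+,\ \Sp V\times\Sp H^+).
\]

Consider the exact sequence of the pair $(\DD V,\Sp V)\times\Sp H^+$. By (H2), the map from the absolute to the relative group is multiplication by $e(V)$, which is injective by Lemma \ref{lem:euler}. So there is a class $\alpha\in\HH^W(\Sp H^+)$, unique up to multiples of $e(V)$, with
\begin{equation}\label{eq:alpha}
\partial\Omega_f=\partial([\DD V]\times\alpha).
\end{equation}

\begin{definition}
We set $SW(f)=\alpha/e(V)\in\hat\HH^{-D}(\Sp H^+)/\HH^{-D}(\Sp H^+)$. For a section $\phi$ of $\Sp H^+$ we set $SW^\phi(f)=\phi^*SW(f)$, using (H3).
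\end{definition}

This is homotopy invariant and natural under pullback. It is also stable. Indeed, for a twisted bundle $U$, the class $\Omega_{f\times\mathrm{id}_U}$ is represented by
\[
(v,u)\longmapsto\big((f_W(v),u),\,((v,su),f_+(v))\big)
\]
for any $s\in[0,1]$. Taking $s=0$ shows that it is the image of $\Omega_f$ under $\DD V\subset\DD(V\oplus U)$. So $\alpha$ is replaced by $e(U)\alpha$.

Now let $\mathcal{V},\mathcal{W}$ be twisted Hilbert bundles of infinite rank. A \emph{monopole map} is an equivariant map $F=(l+c,h):\mathcal{V}\to\mathcal{W}\oplus H^+$ such that $l$ is linear Fredholm, $c$ and $h$ are continuous and send bounded sets to precompact sets, and $F^{-1}(0)$ is bounded. A homotopy is a monopole map over $J\times[0,1]$.

Finite dimensional approximation works as in \cite[\S2]{bf}. Choose a ball containing $F^{-1}(0)$ in its interior. Since $F$ is proper on the ball, $|F|>\delta$ on its boundary for some $\delta>0$. There is a twisted subbundle $W\subset\mathcal{W}$ of finite rank, transverse to $l$, with $|(1-\mathrm{pr}_W)c|<\delta$ on the ball. To find it, note that $\mathrm{Hom}(V_0,\mathcal{W})$ is an ordinary bundle. By compactness, finitely many of its sections give a map $V_0^{\oplus k}\to\mathcal{W}$ whose image has these two properties, and a small perturbation makes this map injective.

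Restrict $(l+\mathrm{pr}_Wc,h)$ to the ball in $V=l^{-1}(W)$. After rescaling and radial retraction we obtain a finite dimensional monopole map $f$. The usual linear homotopies show that enlarging $W$ by $U$ replaces $f$ by $f\times\mathrm{id}_U$, up to homotopy. Thus $SW(F)=SW(f)$ is a homotopy invariant of $F$. The product of approximations is an approximation of the product. In particular, $SW(F)$ is unchanged by taking the product with a linear isomorphism.

\subsection{The monopole map of a family}\label{sec:family}

Let $E\to B$, $\sss$ and $\rho$ be as in the introduction. All differential forms below are fibrewise, imaginary valued and tensored with $\RR_\rho$. Choose fibrewise metrics and a family $\omega$ of closed forms representing $-2\pi ic_1(\sss)$.

A local trivialisation of $\RR_\rho$ selects one of $\pm\sss$. Let $J$ consist of the isomorphism classes of pairs $(S^\pm,A)$, where $S^\pm$ are spinor bundles in the selected class and $A$ is a Spin$^c$-connection whose determinant has curvature $\omega$. Charge conjugation identifies the results for the two trivialisations, so $J$ is a torus bundle over $B$. Representatives can be chosen locally on $J$, and isomorphisms between them are unique up to $S^1$. This defines a twist on $J$, for which $\mathcal{V}=L^2_3(S^+)$ and $\mathcal{W}=L^2_2(S^-)$ are twisted bundles.

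Choose a maximal positive subbundle $H^+\subset H^2(X;\RR)\otimes\RR_\rho$. Choose also closed forms $\nu(h)$ representing $ih$ and depending linearly on $h\in H^+$, and write $\nu^+$ for their self-dual parts. Harmonic projection maps $H^+$ isomorphically onto the self-dual harmonic forms. So every self-dual form $\eta$ has a unique decomposition
\begin{equation}\label{eq:hodge}
\eta=d^+G_0\eta+\nu^+\Pi_0\eta,\qquad G_0\eta\text{ coexact},\quad\Pi_0\eta\in H^+.
\end{equation}

We identify self-dual forms with traceless Hermitian endomorphisms of $S^+$. The Weitzenb\"ock formula then reads
\begin{equation}\label{eq:weitz}
D_{A+a}^*D_{A+a}=\nabla_{A+a}^*\nabla_{A+a}+K+d^+a,\qquad K=\tfrac14\mathrm{scal}+\tfrac12\omega^+.
\end{equation}
Normalise the quadratic term $\sigma$ by $\langle\sigma(\psi)\psi,\psi\rangle=|\psi|^4$. Let $\mu:[0,\infty)\to[0,\infty)$ be smooth, bounded and non-decreasing, with $\mu(u)=u$ for $u\le1+\sup|K|$. Put
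\[
\sigma_\mu(\psi)=\mu(|\psi|^2)\,|\psi|^{-2}\sigma(\psi).
\]
This is a smooth bounded function of $\psi$.

Consider continuous families over $B$ of pairs $(G,\Pi)$ of linear operators on self-dual forms. We require that $G$ take values in $1$-forms and be bounded $L^r_k\to L^r_{k+1}$ for all $k\ge0$ and $1<r<\infty$, and that $\Pi:L^2\to H^+$ be bounded. Define
\[
F_{G,\Pi}(\psi)=\big(D_{A+a}\psi,\ \Pi\sigma_\mu(\psi)\big),\qquad a=G\sigma_\mu(\psi).
\]
Call $(G,\Pi)$ \emph{admissible} if there are $\epsilon>0$ and $\Lambda$ such that, pointwise and for all $\psi$,
\begin{equation}\label{eq:adm}
\big\langle\big(K+(d^+G+\nu^+\Pi)\sigma_\mu(\psi)\big)\psi,\psi\big\rangle\ge\epsilon|\psi|^2-\Lambda.
\end{equation}

\begin{lemma}\label{lem:adm}
The pair $(G_0,\Pi_0)$ is admissible. Every admissible pair defines a monopole map, and any two of these maps are homotopic.
\end{lemma}

\begin{proof}
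For $(G_0,\Pi_0)$, the left side of \eqref{eq:adm} is at least $(\mu(|\psi|^2)-|K|)|\psi|^2$. This is at least $|\psi|^2-(1+\sup|K|)^2$.

For any pair, the non-linear term $a\cdot\psi$ is continuous and bounded on bounded sets as a map $L^2_3\to L^2_3$. Hence it is compact as a map to $L^2_2$. If the pair is admissible and $\Pi\sigma_\mu(\psi)=0$, then \eqref{eq:weitz} and \eqref{eq:adm} give
\begin{equation}\label{eq:coercive}
\|D_{A+a}\psi\|_{L^2}^2\ge\epsilon\|\psi\|_{L^2}^2-\Lambda\operatorname{vol}(X).
\end{equation}
So the zeros of $F_{G,\Pi}$ are bounded in $L^2$. Since $\sigma_\mu$ is bounded, $a$ is bounded in $L^r_1$ for every $r<\infty$, and hence in $C^0$. The equation $D_A\psi=-a\cdot\psi$ then bounds $\psi$ in every $L^r_1$. This bounds $a$ in every $L^r_2$, and so $\psi$ in $L^2_3$.

Finally, the admissible pairs form a convex set, and these bounds are uniform along a segment.
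\end{proof}

\begin{definition}
We set $F_E=F_{G_0,\Pi_0}$ and $SW(E)=SW(F_E)$.
\end{definition}

Any two sets of choices can be joined by a path, so $SW(E)$ does not depend on them. We now check that it gives the usual invariants; compare \cite[\S\S2--3]{bk2}. By varying $\omega$, any perturbation off the wall can be written as $\frac12\omega^+-\nu^+\phi$ with $\phi$ nowhere zero.

\begin{proposition}\label{prop:moduli}
Suppose that the families moduli space $\mathcal{M}$ for this perturbation is regular. For $\theta\in H^*(\JJ)$, the pushforward of $\theta|_{\mathcal{M}}$ to $J$ is $\Res(\theta\cdot SW^\phi(E))$.
\end{proposition}

Here $\mathcal{M}$ is given the relative orientation which results from the proof.

\begin{proof}
The points of $F_E^{-1}(0,\phi)$ are the solutions of
\[
D_{A+a}\psi=0,\qquad d^+a=\sigma_\mu(\psi)-\nu^+\phi,\qquad a\text{ coexact}.
\]
They are smooth. At a maximum of $|\psi|$, formula \eqref{eq:weitz} gives $\mu(|\psi|^2)\le\sup|K-\nu^+\phi|$. The same holds for the untruncated equations, where $\mu(u)=u$. If we choose $\mu$ to be the identity well beyond this bound, then $F_E^{-1}(0,\phi)/S^1=\mathcal{M}$, and it is cut out transversally.

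Write $F_E=(l+c,h)$. Take a ball containing $F_E^{-1}(0,t\phi)$ in its interior for all $t\in[0,1]$. As $W$ grows, $(1-\mathrm{pr}_W)c$ tends to zero uniformly on the ball. The derivative of $c$ is compact, so the derivative of $(1-\mathrm{pr}_W)c$ tends to zero uniformly along the compact set $F_E^{-1}(0,\phi)$. For large $W$, the linear homotopy from $F_E$ to $f=(l+\mathrm{pr}_Wc,h)$ is therefore transverse to $(0,\phi)$. It gives a cobordism from $\mathcal{M}$ to $f^{-1}(0,\phi)/S^1$.

The points of the ball in $V$ with $f(v)=(0,t\phi)$ for some $t\ge1$ avoid $v=0$. After a small perturbation they give a further cobordism, ending at the locus in $\mathbb{P}(V)$ where $f$ is a positive multiple of $(0,\phi)$. Now $\partial\Omega_f$ is the cycle $f_W^{-1}(0)\cap\Sp V$, mapped to $\Sp V\times\Sp H^+$ by $(v,f_+(v))$. So by \eqref{eq:alpha} this locus is dual to $\phi^*\alpha$. Integrating $\theta$ over it gives the result.
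\end{proof}

Taking $\theta=x^m$ gives \eqref{eq:series}. Taking $\theta=1$ and integrating over the Picard tori gives the invariants of \cite{bk1} which involve no line bundle, including those twisted by $\rho$.

\section{Setup for the gluing construction}\label{sec:setup}

\subsection{The pieces}\label{sec:pieces}

Let $Y\subset E$ be as in the introduction. Since $\mathrm{Diff}(S^3)\simeq O(4)$ \cite{hat}, we can give the fibres of $Y$ round metrics of radius one. Extend them to fibrewise metrics on $E$ which are products near $Y$. Let $X^0$ be the result of cutting a fibre $X$ along $Y$. Filling in its boundary with round discs gives $\tilde X=\bigsqcup_vX_v$. The $X_v$ are the fibres of $\tilde E\to\tilde B$.

The real cohomology of $S^3$ vanishes in degrees $1$ and $2$. Hence
\[
H^2(X;\RR)\cong H^2_c(\operatorname{int}X^0;\RR)\cong H^2(\tilde X;\RR),
\]
compatibly with the intersection forms. We choose $\tilde H^+$ for $\tilde E$ and take $H^+=\bigoplus_v\tilde H_v^+$. We choose $\omega$ and $\nu$ with support in the interior of $X^0$, with $\nu(h)$ supported in $X_v$ for $h\in\tilde H^+_v$. This is possible locally on $B$, and so globally by a partition of unity. The same forms then serve for $E$ and for $\tilde E$.

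If $(S^\pm,A)$ represents a point of $J$, then its determinant is flat near $Y$. Since $S^3$ is simply connected, $(S^\pm,A)$ extends with flat determinant over longer necks and over discs, uniquely up to unique isomorphism. So $J$ does not depend on the lengths of the necks, and there is a restriction map
\[
r:J\times_B\tilde B\longrightarrow\tilde J.
\]
The twist on $\tilde J$ and the twist on $J$ have the same pullback to $J\times_B\tilde B$.

The lowest eigenspace of the connection Laplacian on $S^+|_Y$ is a twisted bundle on $J$ of finite positive rank. Each $X_v$ contains at least one boundary sphere of $X^0$, so the same construction applies to $\tilde J$. This verifies the standing assumption of Section \ref{sec:fsw}.

\subsection{The norm}

Let $p:\tilde Z\to Z$ be a finite covering. For a bundle of pairs $(P,P')$ over $\tilde Z$, let $N(P,P')$ have as fibre over $z$ the product of the pairs $(P_v,P'_v)$ for $v\in p^{-1}(z)$. Thus $N$ takes a vector bundle to the direct sum of its fibres, and $N(\DD V,\Sp V)=(\DD NV,\Sp NV)$. We apply $N$ to fibrewise maps in the same way.

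Given a map representing a class in $\HH^{\xi-\zeta}(P,P')$, take the smash product of its values over $p^{-1}(z)$. Then compose with the multilinear map $\bigwedge_v\ZZ[A_v]\to\ZZ[\bigwedge_vA_v]$. No ordering of $p^{-1}(z)$ is involved, so we obtain
\[
N:\HH^{\xi-\zeta}(P,P')\longrightarrow\HH^{N\xi-N\zeta}(N(P,P')).
\]
For $P=\tilde Z$ this is the multiplicative transfer of \cite{eve,fm}. It is not additive. Directly from the definition, it commutes with fibrewise maps and with cross products, and
\[
N[\DD V]=[\DD NV],\qquad Ne(V)=e(NV).
\]

We use the covering $\JJ\times_B\tilde B\to\JJ$. If $V$ is a twisted bundle on $J\times_B\tilde B$, then $NV$ is a twisted bundle on $J$. So the norm extends to fractions by $N(\alpha/e(V))=N\alpha/e(NV)$.

With the maximum norm on $H^+$, the bundle $N(\Sp\tilde H^+\sqcup\{0\})$ is the disjoint union of the zero section and a subbundle of $\Sp H^+$. The map $\kappa_*$ is zero on the first part and is induced by the inclusion on the second. All terms in Theorem \ref{thm:main} are now defined.

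\section{Proof of the gluing formula, first step}\label{sec:first}

In this section we prove the formula for a product of finite dimensional monopole maps. The main point is that $\Omega_f$ is multiplicative and can be recovered from $SW(f)$ and the index bundle.

Let $f$ be as in Section \ref{sec:mono}. Write $i$ for the inclusion of the zero section into the pair $(\DD V\times\DD H^+,\Sp V\times\Sp H^+)$, and $j$ for the inclusion of $(\DD V,\Sp V)\times\Sp H^+$ into the same pair.

\begin{lemma}\label{lem:decomp}
Let $\Theta$ represent $SW(f)$, and put $\alpha=e(V)\Theta$. Then the class $q=e(D)^{-1}-\pi_*\Theta$ is polynomial and
\[
\Omega_f=j_*([\DD V]\times\alpha)+i_*q.
\]
\end{lemma}

\begin{proof}
The class $\alpha$ is polynomial and satisfies \eqref{eq:alpha}. So $\Omega_f-j_*([\DD V]\times\alpha)$ has zero boundary. The fibres of $\DD V\times\DD H^+$ are contractible, so this difference equals $i_*q'$ for some $q'\in H^{-D}(\JJ)$.

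Now project to $(\DD V,\Sp V)$. The image of $\Omega_f$ is represented by $v\mapsto(f_W(v),v)$. This is homotopic to $v\mapsto(0,v)$, which represents $e(W)[\DD V]$. By (H2) we obtain $e(W)=\pi_*\alpha+e(V)q'$. Dividing by $e(V)$ gives $q'=q$.
\end{proof}

The first assertion is a form of the families wall crossing formula \cite{liliu,bk2}.

\begin{proposition}\label{prop:norm}
Let $f$ be a finite dimensional monopole map over $J\times_B\tilde B$, and let $\Theta,q$ be as in Lemma \ref{lem:decomp}. Then $Nf$ is a monopole map over $J$ and
\[
SW(Nf)=\kappa_*N(\Theta\sqcup q).
\]
\end{proposition}

\begin{proof}
Let $V,W,\tilde H^+$ be the bundles of $f$, so that those of $Nf$ are $NV,NW$ and $H^+=N\tilde H^+$. The identity is a map of pairs
\[
m:N(\DD V\times\DD\tilde H^+,\ \Sp V\times\Sp\tilde H^+)\longrightarrow(\DD NV\times\DD H^+,\ \Sp NV\times\Sp H^+).
\]
Comparing representing maps gives $\Omega_{Nf}=m_*N\Omega_f$.

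Consider the bundle of pairs and the class
\[
Q=\big((\DD V,\Sp V)\times\Sp\tilde H^+\big)\sqcup(\{0\},\emptyset),\qquad\beta=([\DD V]\times\alpha)\sqcup q\in\HH^{W-V}(Q).
\]
There are two inclusions
\[
g:Q\to(\DD V\times\DD\tilde H^+,\Sp V\times\Sp\tilde H^+),\qquad g':Q\to(\DD V,\Sp V)\times(\Sp\tilde H^+\sqcup\{0\}).
\]
By Lemma \ref{lem:decomp} and (H2),
\[
g_*\beta=\Omega_f,\qquad g'_*\beta=[\DD V]\times(\alpha\sqcup e(V)q).
\]
In particular $\Omega_{Nf}=(m\circ Ng)_*N\beta$.

The pair $NQ$ is the disjoint union of the zero section and a pair $Q^\circ$. The zero section has empty subspace, so it contributes nothing to $\partial\Omega_{Nf}$. On $Q^\circ$ some component of the $H^+$-coordinate has length one. There $m\circ Ng$ is the composite of $Ng'$, the inclusion into $(\DD NV,\Sp NV)\times\Sp H^+$, and $j$. Since $N(g'_*\beta)=[\DD NV]\times N(\alpha\sqcup e(V)q)$, it follows that
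\[
\partial\Omega_{Nf}=\partial\big([\DD NV]\times\kappa_*N(\alpha\sqcup e(V)q)\big).
\]
Now compare with \eqref{eq:alpha} and divide by $e(NV)$.
\end{proof}

\section{Gluing in families}\label{sec:glue}

The aim of this section is the following extension of the connected sum theorems of Bauer \cite{bau} and Tomlin \cite{tom1}.

\begin{theorem}\label{thm:bf}
The product of $F_E$ with a linear isomorphism is homotopic, through monopole maps over $J$, to $N(r^*F_{\tilde E})$.
\end{theorem}

We describe the constructions on one fibre. They use no ordering or parametrisation of the spheres, so they apply to the whole family. Coorientations of the spheres are dealt with in Section \ref{sec:exc}.

\subsection{Stretching the necks}

Attach a half-cylinder $[0,\infty)\times S^3$, with coordinate $t$, to each boundary component of $X^0$. Let $X^1$ be the part where $t\le L_0+1$, for some $L_0>2$ to be chosen. By a \emph{cap} we mean the $4$-disc with a fixed $O(4)$-invariant metric of positive scalar curvature, which is a product with the unit sphere near the boundary. Fix $0<\epsilon\le1$ such that $K\ge2\epsilon$ on cylinders and caps. Fix also a function $\mu$ adapted to the supremum of $|K|$ over $X^0$, the cylinders and the caps.

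For each sphere in $Y$ let $C=[-L,L]\times S^3$. We form three closed Riemannian manifolds.
\begin{itemize}
\item $X_L$ is obtained by joining the two corresponding boundary components of $X^1$ by $C$.
\item $\tilde X_L$ is obtained by using two copies $C_-,C_+$ instead. The copy $C_-$ is attached to $X^1$ at $-L$ and capped at $L$. The copy $C_+$ is attached to $X^1$ at $L$ and capped at $-L$.
\item $\Sigma_L$ is the disjoint union of the cylinders $C$, each capped at both ends.
\end{itemize}
The first two give the families $E$ and $\tilde E$. By Section \ref{sec:pieces}, a representative of a point of $J$ determines spinor bundles and connections on all three manifolds. These agree on all copies of $C$ and on corresponding caps.

\subsection{Cutting off the non-linear terms}

Give $\tilde X$ an auxiliary metric $g'$ by a conformal change on the half-cylinders. We leave the metric unchanged for $t\le1$ and multiply it by $e^{-2t}$ for $t\ge2$. It is then flat near $t=\infty$ and extends over the added points. Let $(G',\Pi')$ be the pair defined by \eqref{eq:hodge} on the components of $(\tilde X,g')$.

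Choose cutoff functions $\chi,\beta$ with values in $[0,1]$. We take $\chi=1$ on $X^0$ and $\chi=0$ for $t\ge1$. We take $\beta=1$ for $t\le L_0$ and $\beta=0$ near $t\ge L_0+1$, with $|d\beta|\le2$. Define
\[
G_1\eta=\beta\,G'(\chi\eta),\qquad\Pi_1\eta=\Pi'(\chi\eta).
\]
These depend only on $\eta|_{X^1}$, and $G_1\eta$ is supported in $X^1$. So they define pairs on both $X_L$ and $\tilde X_L$. On $\tilde X_L$ they respect the decomposition into components.

\begin{lemma}\label{lem:cut}
If $L_0$ is large, then for every $L$ the pair $(G_1,\Pi_1)$ satisfies \eqref{eq:adm} on $X_L$ and on $\tilde X_L$, with the fixed constant $\epsilon$.
\end{lemma}

\begin{proof}
The operator $d^+$ on $1$-forms is conformally invariant, and $\beta=1$ on the supports of $\chi$ and $\nu$. Hence
\[
(d^+G_1+\nu^+\Pi_1)\sigma_\mu(\psi)=\chi\sigma_\mu(\psi)+(d\beta\wedge b)^+,\qquad b=G'(\chi\sigma_\mu(\psi)).
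\]
Since $\sigma_\mu$ is bounded and $G':L^\infty\to C^0$ is bounded, $|b|_{g'}$ is bounded independently of $\psi$, $L_0$, $L$ and the point of $J$. In the cylindrical metric $|b|=e^{-t}|b|_{g'}$ for $t\ge2$. So the last term is $O(e^{-L_0})$. Choose $L_0$ so that its operator norm is at most $\epsilon$.

On $X^0$ this term vanishes and $\chi=1$, so \eqref{eq:adm} holds as in Lemma \ref{lem:adm}. Outside $X^0$ we have $K\ge2\epsilon$ and $\langle\chi\sigma_\mu(\psi)\psi,\psi\rangle\ge0$. There the left side of \eqref{eq:adm} is at least $\epsilon|\psi|^2$.
\end{proof}

Fix such an $L_0$. Let $F_1$ and $\tilde F_1$ be the maps defined by $(G_1,\Pi_1)$ on $X_L$ and on $\tilde X_L$, both regarded as maps over $J$. By Lemma \ref{lem:adm},
\begin{equation}\label{eq:step}
F_E\simeq F_1,\qquad N(r^*F_{\tilde E})\simeq\tilde F_1.
\end{equation}
The second homotopy is obtained by applying $N$ to the pullback of the linear homotopy for $\tilde E$.

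\subsection{Excision}\label{sec:exc}

Let $t\in[-L,L]$ now be the coordinate on $C$. Choose a function $\vartheta(t)$ equal to $0$ near $-L$ and to $\pi/2$ near $L$, with $|\vartheta'|\le1/L$ and $\vartheta(-t)=\pi/2-\vartheta(t)$. Given spinors $\psi$ on $X_L$ and $\xi$ on $\Sigma_L$, define a spinor $U(\psi,\xi)$ on $\tilde X_L$ by
\[
\cos\vartheta\,\psi+\sin\vartheta\,\xi\ \text{ on }C_-,\qquad\sin\vartheta\,\psi-\cos\vartheta\,\xi\ \text{ on }C_+.
\]
It extends smoothly by $\psi$ on $X^1$, by $\xi$ on the cap at $L$ and by $-\xi$ on the cap at $-L$. The map $U$ is an $L^2$-isometry and an isomorphism on every Sobolev space, for spinors of either chirality.

The coefficients of $U$ are real, so it commutes with scalars and with charge conjugation. Reversing $t$ interchanges $C_-$ and $C_+$, and preserves the formulas provided $\xi$ changes sign. We therefore tensor the spinors on each component of $\Sigma_L$ with the real line of coorientations of the corresponding sphere. Then $U$ is a globally defined isomorphism of twisted bundles over $J$.

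The non-linear terms depend only on the spinor over $X^1$ and are supported there. Thus
\[
U^{-1}\circ\tilde F_1\circ U=(F_1\times D_\Sigma)+R.
\]
Here $D_\Sigma$ is the Dirac operator of $\Sigma_L$, and $U$ acts as the identity on $H^+$. The remainder $R$ comes from differentiating $\vartheta$. It is a smooth linear bundle map on spinors with $|R|\le1/L$, so it is compact from $L^2_3$ to $L^2_2$. The Weitzenb\"ock formula gives $D_\Sigma^*D_\Sigma\ge2\epsilon$ and $D_\Sigma D_\Sigma^*\ge2\epsilon$. Hence $D_\Sigma$ is invertible.

\begin{proof}[Proof of Theorem \ref{thm:bf}]
Fix $L$ with $L^{-2}<\epsilon$. By \eqref{eq:step}, it remains to show that the zeros of $(F_1\times D_\Sigma)+sR$ are bounded, uniformly in $s\in[0,1]$. Let $\Psi=(\psi,\xi)$ be a zero. Then $\Pi_1\sigma_\mu(\psi)=0$, so \eqref{eq:coercive} applies by Lemma \ref{lem:cut}. With $L^2$-norms,
\[
\epsilon\|\Psi\|^2-\Lambda\operatorname{vol}(X_L)\le\|D_{A+a}\psi\|^2+\|D_\Sigma\xi\|^2=s^2\|R\Psi\|^2\le L^{-2}\|\Psi\|^2.
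\]
So $\Psi$ is bounded in $L^2$. The bound in $L^2_3$ follows as in Lemma \ref{lem:adm}, since $R$ is smooth and of order zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $f$ be a finite dimensional approximation of $F_{\tilde E}$. Then $N(r^*f)$ is an approximation of $N(r^*F_{\tilde E})$. By Theorem \ref{thm:bf} we have $SW(E)=SW(N(r^*f))$. The result now follows from Lemma \ref{lem:decomp} and Proposition \ref{prop:norm}.
\end{proof}

\section{Applications of the gluing formula}\label{sec:app}

\subsection{Two summands in an arbitrary chamber}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Here $\tilde B=B\sqcup B$ and the norm is the cross product. Let $\iota_k:\Sp H_k^+\to\Sp H^+$ be the inclusions. Theorem \ref{thm:main} gives
\[
SW(E)=\iota_{1*}(\Theta_1q_2)+\iota_{2*}(q_1\Theta_2)+\kappa_*(\Theta_1\times\Theta_2).
\]
The homotopy $(h_1,sh_2)$ joins the inclusion of $\Sp H_1^+\times\Sp H_2^+$ to $\iota_1\circ\mathrm{pr}_1$. So the last term is $\iota_{1*}(\Theta_1\cdot\pi_*\Theta_2)$. Since $q_2+\pi_*\Theta_2=e(D_2)^{-1}$, we obtain
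\[
SW(E)=\iota_{1*}(\Theta_1\,e(D_2)^{-1})+\iota_{2*}(q_1\Theta_2).
\]
The section $\phi$ is transverse to $\Sp H_k^+$ and meets it over $B_k$. Pulling back by $\phi$ proves the first formula.

In the untwisted case, choose $\Theta_k$ to contain only negative powers of $x$. Since $q_1$ is polynomial, it equals $\sum_{l\ge0}s_{-d_1-l}(D_1)x^l$. The second formula is the coefficient of $x^{-m-1}$ in the first.
\end{proof}

\begin{remark}
If $\phi_1$ is nowhere zero, then $B_2$ is empty and we recover the formula of \cite{tom2}.

To see the formula of \cite{bk1} for untwisted families with $b_1=0$, suppose that $d_2=0$ and $b^+(X)>\dim(B)+1$. Apply Theorem \ref{thm:two} with the indices interchanged. The invariants of $E_2|_{B_2}$ have degree greater than $b^+(X_2)$, which exceeds $\dim(B_2)$, so they vanish. Also $q_2=1$. Hence for every $m$,
\[
SW_m(E)=i_{1*}SW_m(E_1|_{B_1},\phi_1).
\]
If $b^+(X_1)>1$ and $2m$ is the dimension of the moduli space of $X_1$, the right side is $SW(X_1,\sss_1)\,e(H_2^+)$. It is zero for smaller $m$.
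\end{remark}

\subsection{Permuted summands and a vanishing theorem}

\begin{proof}[Proof of Theorem \ref{thm:perm}]
Normalise the non-zero components of $\phi$ to have length one. Then $\phi$ lies in the part $\prod_{v\in\tilde B_1}\Sp\tilde H_v^+$ of $N(\Sp\tilde H^+\sqcup\{0\})$, and a small neighbourhood of $\phi$ misses all other parts. The normal bundle of this part in $\Sp H^+$ is $\bar R\oplus H_0^+$. The collapse onto a neighbourhood of $\phi$ restricts on it to the smash product of the collapses for the $\phi_v$, followed by the zero section of this normal bundle. By (H1) and (H3),
\[
\phi^*\kappa_*N(\Theta\sqcup q)=e(\bar R)\cdot N(\phi^*\Theta|_{\tilde B_1})\cdot e(H_0^+)\,N(q|_{\tilde B_0}).
\]
The Gysin sequence gives $e(\tilde H^+)\pi_*\Theta=0$, so $e(\tilde H^+)q=e(\tilde H^+)e(\tilde D)^{-1}$. Taking the norm over $\tilde B_0$ gives
\[
e(H_0^+)N(q|_{\tilde B_0})=e(H_0^+)e(D_0)^{-1}.
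\]
Every representative of $SW^\phi(\tilde E|_{\tilde B_1})$ has the form $\phi^*\Theta$, because $\phi^*$ is onto on polynomial classes. This proves the formula.

For the last statement we use the transfer, as in \cite{oza}. Let $0<k<n$, and consider the covering of $B$ whose fibres are the $k$-element subsets of the fibres of $\tilde B_1$. On it $\bar R$ has a nowhere zero section, namely the indicator function of the subset minus its mean. Hence $\binom nk e(\bar R)=0$. The greatest common divisor of these binomial coefficients is $\ell$ if $n$ is a power of the prime $\ell$, and is $1$ otherwise.
\end{proof}

\subsection{Group actions}

Let a finite group $\Gamma$ act on $X_0$, and let a subgroup $\Gamma_1$ act on $M$. Assume that $b_1(X_0)=b_1(M)=0$ and that the actions preserve orientations and the isomorphism classes of given Spin$^c$-structures. Let $X$ be an equivariant connected sum of $X_0$ with $|\Gamma/\Gamma_1|$ copies of $M$, along an orbit with stabiliser $\Gamma_1$.

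The lifts of $\Gamma$ to the spinor bundles form an extension $\Gamma_\sss$ of $\Gamma$ by $S^1$. Consider the families associated to highly connected maps from compact manifolds to $B\Gamma$. For these, $\JJ$ approximates $B\Gamma_\sss$, and an equivariant finite dimensional approximation gives one for all the families at once. So their invariants define a localised class $SW_\Gamma^\phi(X)$ on $B\Gamma_\sss$, modulo polynomial classes. Up to orientation conventions, the invariant of \cite{bar2} is $\theta\mapsto\Res(\theta\cdot SW^\phi_\Gamma(X))$.

\begin{corollary}\label{cor:group}
Let $\phi\in H^+(M)^{\Gamma_1}$ be non-zero, and use the same letter for the induced chamber of $X$. Let $\bar R$ be the reduced permutation representation of $\Gamma/\Gamma_1$. Then
\[
SW_\Gamma^\phi(X)=e(\bar R)\cdot N_{\Gamma_1}^\Gamma\big(SW_{\Gamma_1}^\phi(M)\big)\cdot e(H^+(X_0))\,e(D_{X_0})^{-1}.
\]
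\end{corollary}

\begin{proof}
After clearing denominators, this is an identity in a single degree. It therefore follows from Theorem \ref{thm:perm} applied to a sufficiently good approximation of $B\Gamma$.
\end{proof}

For example, let $\Gamma_1$ be trivial and let $M$ have a moduli space of dimension $2m$ with invariant $k$. Then $SW^\phi(M)=kx^{-m-1}$. Its norm is $\pm k^{|\Gamma|}e(I)^{-m-1}$, where $I$ is induced from the standard representation of $S^1\subset\Gamma_\sss$. The case in which $\Gamma$ has prime order and $m=0$ is the one computed in \cite{bar2}.

\subsection{Families over the braid groups}

We form $E_n(M)$ using a fixed framed point of $M$ and the standard framing of $\RR^4$. We restrict it to a compact manifold with boundary which is a deformation retract of $C_n$. The product Spin$^c$-structures on the pieces glue together, so the family is untwisted. The space $C_n$ has the homotopy type of a complex of dimension $n-1$, and $b^+(\#^nM)>n$. Hence there is a unique chamber.

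\begin{proof}[Proof of Theorem \ref{thm:braid}]
The pieces are the trivial family with fibre $S^4$ over $\tilde B_0=B$, and the trivial family with fibre $M$ over the tautological $n$-sheeted covering $\tilde B_1$. The first contributes the factor $1$ in Theorem \ref{thm:perm}. The second has invariant $SW(M,\sss)x^{-m-1}$. Therefore
\[
SW^\phi(E_n(M))=\pm SW(M,\sss)^n\,e(\bar R)\,\big(x^n+c_1(I)x^{n-1}+\cdots+c_n(I)\big)^{-m-1},
\]
where $I$ is the complex permutation bundle. The coefficient of $x^{-n(m+1)}$ gives the stated formula.

Blagojevi\'c and Ziegler \cite[Theorem 1.2]{bz} proved that there is an equivariant map from the ordered configuration space of $n$ points in $\RR^2$ to the sphere of the reduced permutation representation if and only if $n$ is not a prime power. Such a map is a section of $\Sp\bar R\to C_n$. For dimension reasons the only obstruction to a section is $e(\bar R)$. Combining this with the transfer argument above, $e(\bar R)$ has order exactly $\ell$ if $n$ is a power of the prime $\ell$, and is zero otherwise.
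\end{proof}

\subsection{Spherical space forms}

The definitions of Section \ref{sec:fsw} apply equally to families of closed oriented $4$-orbifolds with isolated singular points. This allows us to cut along other spherical space forms.

\begin{proposition}
Theorems \ref{thm:main} and \ref{thm:perm} remain true if the fibres of $Y$ are disjoint unions of spherical space forms, with a given family of round metrics. In this case $\tilde E$ is formed by filling in each boundary component with its cone.
\end{proposition}

\begin{proof}
The sphere was used only in Sections \ref{sec:pieces} and \ref{sec:glue}. A quotient $S^3/\Gamma$ also has no real cohomology in degrees $1$ and $2$. A Spin$^c$-connection with flat determinant on a neck lifts to a $\Gamma$-equivariant one on the universal cover. This extends uniquely and equivariantly over the disc, and so defines an orbifold extension over the cone. Such connections are rigid, so the eigenspaces used in Section \ref{sec:pieces} still have constant rank. The caps and the metric $g'$ are $O(4)$-invariant on the ends, and so descend to the cones. The estimates of Section \ref{sec:glue} are then unchanged.
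\end{proof}

\begin{thebibliography}{99}

\bibitem{bar1} D. Baraglia, \emph{The mod 2 Seiberg-Witten invariants of spin structures and spin families}, arXiv:2303.06883.

\bibitem{bar2} D. Baraglia, \emph{Equivariant Seiberg-Witten theory}, arXiv:2406.00642.

\bibitem{bk1} D. Baraglia and H. Konno, \emph{A gluing formula for families Seiberg-Witten invariants}, Geom. Topol. \textbf{24} (2020), 1381--1456.

\bibitem{bk2} D. Baraglia and H. Konno, \emph{On the Bauer-Furuta and Seiberg-Witten invariants of families of $4$-manifolds}, J. Topol. \textbf{15} (2022), 505--586.

\bibitem{bau} S. Bauer, \emph{A stable cohomotopy refinement of Seiberg-Witten invariants: II}, Invent. Math. \textbf{155} (2004), 21--40.

\bibitem{bf} S. Bauer and M. Furuta, \emph{A stable cohomotopy refinement of Seiberg-Witten invariants: I}, Invent. Math. \textbf{155} (2004), 1--19.

\bibitem{bz} P. V. M. Blagojevi\'c and G. M. Ziegler, \emph{Convex equipartitions via equivariant obstruction theory}, Israel J. Math. \textbf{200} (2014), 49--77.

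\bibitem{dk} S. K. Donaldson and P. B. Kronheimer, \emph{The geometry of four-manifolds}, Oxford University Press, 1990.

\bibitem{eve} L. Evens, \emph{A generalization of the transfer map in the cohomology of groups}, Trans. Amer. Math. Soc. \textbf{108} (1963), 54--65.

\bibitem{fm} W. Fulton and R. MacPherson, \emph{Characteristic classes of direct image bundles for covering maps}, Ann. of Math. \textbf{125} (1987), 1--92.

\bibitem{hat} A. Hatcher, \emph{A proof of the Smale conjecture, $\mathrm{Diff}(S^3)\simeq O(4)$}, Ann. of Math. \textbf{117} (1983), 553--607.

\bibitem{liliu} T.-J. Li and A.-K. Liu, \emph{Family Seiberg-Witten invariants and wall crossing formulas}, Comm. Anal. Geom. \textbf{9} (2001), 777--823.

\bibitem{ms} J. P. May and J. Sigurdsson, \emph{Parametrized homotopy theory}, Math. Surveys Monogr. \textbf{132}, Amer. Math. Soc., 2006.

\bibitem{oza} M. \"Ozaydin, \emph{Equivariant maps for the symmetric group}, unpublished preprint, 1987.

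\bibitem{rub} D. Ruberman, \emph{Positive scalar curvature, diffeomorphisms and the Seiberg-Witten invariants}, Geom. Topol. \textbf{5} (2001), 895--924.

\bibitem{tom1} J. Tomlin, \emph{A general connected sum formula for the families Bauer-Furuta invariant}, arXiv:2510.14201.

\bibitem{tom2} J. Tomlin, \emph{A general connected sum formula for the families Seiberg-Witten invariant}, arXiv:2510.17141.

\end{thebibliography}

\end{document}
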